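# On Hölder estimates for optimal maps which are uniform in the metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed Riemannian manifold satisfying the weak Ma–Trudinger–Wang condition, we prove a bi-Hölder estimate for optimal maps which depends on the metric only through its dimension, volume and diameter. The exponent is proportional to the ratio of the lower and upper density bounds, and a version of the estimate survives collapse with bounded curvature.

## 1 Introduction

This note concerns the way in which the regularity of optimal maps on a manifold depends on the manifold. Figalli, Kim and McCann [FKM1] extended Caffarelli's Hölder estimate [C] to smooth costs satisfying the weak Ma–Trudinger–Wang condition [MTW, TW]. They relied on a bound for supporting hyperplanes [FKM2] which is uniform over all convex bodies. The squared distance on a closed manifold is not smooth, and for a long time Hölder estimates required further hypotheses [LV, FKM3]. The general case was settled recently in [O2], building on [O1]. There the exponent is obtained by contradiction on a fixed manifold, and neither an explicit exponent nor uniformity in the metric is asserted. We obtain an effective exponent, uniform over all noncollapsed metrics.

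Let $M$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $c=d^2/2$. Denote by $I(x)\subset T_xM$ the open injectivity domain. Its closure $\bar I(x)$ is the set of minimizing velocities. For $p\in I(x)$, let $A(p)$ be the Hessian of $c(\cdot,\exp_xp)$ at $x$, and put $E(p)=\mathrm{Id}-A(p)$. We write $Q[\xi]=\langle Q\xi,\xi\rangle$. The weak Ma–Trudinger–Wang condition reads
$$
\frac{d^2}{dt^2}\Big|_{t=0}E(p+t\eta)[\xi]\ge0\qquad\text{whenever }p\in I(x),\ \xi\perp\eta. \tag{MTW}
$$
Given probability densities $f^\pm$ with $0<\lambda\le f^\pm\le\Lambda$, let $T$ be the optimal map from $f^+$ to $f^-$ for the cost $c$.

**Theorem 1.1.** *Let $M$ satisfy (MTW) and $\operatorname{vol}M\ge\nu(\operatorname{diam}M)^n$ with $\nu>0$. Then $T$ agrees almost everywhere with a homeomorphism, and both $T$ and $T^{-1}$ satisfy*
$$
\frac{d(Tx,Tx')}{\operatorname{diam}M}\le4\left(\frac{d(x,x')}{\operatorname{diam}M}\right)^{\alpha},\qquad \alpha=a\,\frac{\lambda}{\Lambda}, \tag{1.1}
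$$
*where $a>0$ depends only on $n$ and $\nu$.*

**Remark 1.2.** Continuity of all such maps implies (MTW) [FRV, Theorem 1.2(i)]. So on any closed manifold, either some optimal map between densities bounded away from zero and infinity is discontinuous, or all of them satisfy (1.1). We do not know whether the dependence on $\nu$ can be removed altogether.

The theorem combines two results. Let $\Theta(M)$ be the least constant such that every Jacobi field $w$, along every minimizing geodesic parametrized on $[0,1]$, satisfies
$$|(w,w')(t)|\le\Theta(M)\,|(w,w')(s)|\qquad(0\le s,t\le1).$$
This number is scale invariant.

**Theorem 1.3.** *If $M$ satisfies (MTW) and $\Theta(M)\le\Theta$, the conclusion of Theorem 1.1 holds with $a=a(n,\Theta)$.*

**Theorem 1.4.** *Under the hypotheses of Theorem 1.1, $\operatorname{inj}M\ge\iota(n,\nu)\operatorname{diam}M$ with $\iota(n,\nu)>0$, and $\Theta(M)\le\Theta(n,\nu)$.*

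Theorem 1.3 allows collapse. By Gronwall's lemma, $\Theta(M)$ is controlled by $\max|\sec|\cdot(\operatorname{diam}M)^2$. It is bounded by an absolute constant on locally symmetric spaces of nonnegative curvature, where the Jacobi operator of a minimizing geodesic is parallel with spectrum in $[0,\pi^2]$. Thus $a$ depends only on $n$ for flat manifolds, and for products of round spheres of arbitrary radii, which satisfy (MTW) by [KM]. The estimate also passes to limit spaces, which may be singular.

**Corollary 1.5.** *Let $(X,d,\mathfrak m)$ be a measured Gromov–Hausdorff limit of $n$-manifolds of unit diameter, with normalized volume, satisfying (MTW) and $\Theta(M_j)\le\Theta$. Then any two probability densities on $X$ with values in $[\lambda,\Lambda]$ are coupled optimally by a homeomorphism which, together with its inverse, satisfies (1.1) with $a=a(n,\Theta)$.*

The difficulty is that (MTW) is a one-sided condition on fourth derivatives of $c$. Nonnegatively curved manifolds of fixed volume and diameter can degenerate to singular spaces, and even a curvature bound would not control these derivatives. So Theorem 1.1 does not follow from the fixed-metric result by compactness.

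Several ideas in Section 2 come from [O2]. These are to study the oscillation of the potential on sections, to compare two scales at which it is nearly the same, and to gain in the determinant by composing the potential with scalar functions. Claim 2.1 and the eigenvalue comparison in Claim 2.3(b) also have counterparts there, with constants depending on $M$. The new ingredients are the matrix inequality of Claim 2.3(a), and a choice of scale which lets us use it in a single doubling-of-variables argument. This argument involves no derivative of the curvature, and no Alexandrov estimate. Section 3 shows that (MTW) forces $E$ to grow faster than linearly, which may be viewed as a quantitative form of the obstruction found by Kim [K] on smoothed cones.

## 2 Proof of Theorem 1.3

### 2.1 Notation and known facts

Condition (MTW) implies nonnegative sectional curvature [L]. Given $p\in\bar I(x)$, let $Y,Z$ be the Jacobi matrices along $\exp_x(tp)$, in a parallel frame, with $Y(0)=Z'(0)=0$ and $Y'(0)=Z(0)=\mathrm{Id}$. Put $J(p)=\det Y(1)$, the Jacobian of $\exp_x$ at $p$. When $t>0$ and $tp\in I(x)$, in particular for $0<t<1$, we have
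$$
H_t(p):=\frac{A(tp)}t=Y^{-1}Z,\qquad \partial_tH_t(p)=-Y^{-1}Y^{-T}. \tag{2.1}
$$
The Gauss lemma gives $E(p)p=0$. The comparison theorems of Rauch and Bishop give $\|Y(t)\|\le t$, $E\ge0$ and $J\le1$, and show that $J(tp)$ is nonincreasing in $t\in[0,1]$. In particular,
$$
H_s(p)-H_t(p)\ge(1/s-1/t)\,\mathrm{Id}\qquad(s<t). \tag{2.2}
$$
The Jacobian $J$ is unchanged when the geodesic is reversed. For $0<t<1$, the function
$$
z\mapsto \tfrac1t\,c(z,\exp_xtp)+\tfrac{1-t}2|p|^2 \tag{2.3}
$$
touches $c(\cdot,\exp_xp)$ from above at $x$. It is smooth near $x$, with gradient $-p$ and Hessian $H_t(p)$ there.

By McCann's theorem [M] there are functions $u,v$ with $u(x)=\max_y\{-c(x,y)-v(y)\}$ and $v(y)=\max_x\{-c(x,y)-u(x)\}$, such that the gap
$$G(x,y)=u(x)+v(y)+c(x,y)\ge0$$
has the following properties. For almost every $x$, it vanishes only at $y=T(x)$. For almost every $y$, it vanishes only at $x=S(y)$, where $S$ is the optimal map from $f^-$ to $f^+$.

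We use the following consequences of (MTW), from [O1, Theorem 4.8 and Corollaries 4.9–4.10]. They also hold with $u$ and $v$ exchanged.

- **(S1)** The sets $I(x)$ and $\bar I(x)$ are convex.
- **(S2)** Every subgradient $p$ of $u$ at $x$ lies in $\bar I(x)$, and $G(x,\exp_xp)=0$.
- **(S3)** The sections $\{p\in\bar I(x):G(x,\exp_xp)\le h\}$ are convex.

When (S1) is known, as it is if optimal maps are continuous, (S2) and (S3) already follow from [FRV, Lemma 3.1].

### 2.2 Comparisons along a segment

In this subsection $p_\pm\in\bar I(x)$, and
$$\eta=p_+-p_-,\qquad p=\theta p_++\beta p_-,\qquad\theta,\beta\ge0,\quad\theta+\beta=1.$$
We assume $\langle p,\eta\rangle\ne0$. Given $\xi$, put
$$s=\frac{\langle\xi,\eta\rangle}{\langle p,\eta\rangle},\qquad\zeta_+=\beta s\eta,\qquad\zeta_-=-\theta s\eta.$$

**Claim 2.1.** *If $p_\pm\in I(x)$, then*
$$
E(p)[\xi]\le\theta E(p_+)[\xi-sp]+\beta E(p_-)[\xi-sp]=\theta E(p_+)[\xi+\zeta_+]+\beta E(p_-)[\xi+\zeta_-].
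$$

*Proof.* We have $E(p)[\xi]=E(p)[\xi-sp]$ and $\xi-sp\perp\eta$, so the inequality follows from (MTW) and (S1). The equality holds because $\xi+\zeta_\pm=(\xi-sp)+sp_\pm$ and $E(p_\pm)p_\pm=0$. ∎

For $q\in I(x)$ and $2/3\le t\le1$, define
$$N_t(q)=2\,\mathrm{Id}-H_t(q)=(2-1/t)\,\mathrm{Id}+E(tq)/t\ \ge\ \tfrac12\mathrm{Id},$$
and let $N=N_1$ and $C_0=36\Theta^2$.

**Claim 2.2.** *We have $(6\Theta)^{-n}\le J(q)\det N(q)\le(6\Theta)^n$, and*
$$
N(q)^{-1}+\frac{1-t}{C_0}\mathrm{Id}\ \le\ N_t(q)^{-1}\ \le\ N(q)^{-1}+C_0(1-t)\,\mathrm{Id}. \tag{2.4}
$$

*Proof.* Put $V=YN_t=2Y-Z$. By (2.1), $\partial_tN_t^{-1}=-V^{-1}V^{-T}$, while $\det V(1)=J\det N$. So it suffices to show that the singular values of $V$ lie between $1/(6\Theta)$ and $6\Theta$.

Clearly $\|V\|\le3\Theta$. Since $Y^T=N_t^{-1}V^T$, we have $|Y^T\xi|\le2|V^T\xi|$, and hence $|Z^T\xi|\le5|V^T\xi|$. The pair $(Z,Y)$ is the first block row of the fundamental matrix of the Jacobi equation, whose inverse has norm at most $\Theta$. Therefore $|\xi|\le\Theta|(Z^T\xi,Y^T\xi)|\le6\Theta|V^T\xi|$. ∎

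**Claim 2.3.** *(a) If $2/3\le\rho<\tau<1$, then*
$$
H_\rho(p)\ge\theta H_\tau(p_+)+\beta H_\tau(p_-)-\frac{C_0\,\beta\,|\eta|^2}{(\tau-\rho)\langle p,\eta\rangle^2}\,\eta\otimes\eta .
$$
*(b) If $|\eta|^2\le16\langle p,\eta\rangle$ and $\beta\le\beta_0:=(6\cdot17^2C_0^2)^{-1}$, then $J(p)\ge c_1J(p_+)$, with $c_1=c_1(n,\Theta)>0$.*

*Proof.* Suppose first that $p_\pm\in I(x)$. The vectors $\zeta_\pm$ do not change when $p_\pm$ are replaced by $tp_\pm$, and $\theta\zeta_++\beta\zeta_-=0$. So Claim 2.1 and the convexity of $|\cdot|^2$ give
$$
N_t(p)[\xi]\le\theta N_t(p_+)[\xi+\zeta_+]+\beta N_t(p_-)[\xi+\zeta_-]. \tag{2.5}
$$

(a) Positive definite matrices satisfy $(P^{-1}+Q^{-1})^{-1}[\xi+\zeta]\le P[\xi]+Q[\zeta]$. Thus (2.4) implies
$$N_t(p_\pm)[\xi+\zeta_\pm]\le N(p_\pm)[\xi]+\frac{C_0}{1-t}|\zeta_\pm|^2.$$
Since $\theta|\zeta_+|^2+\beta|\zeta_-|^2=\theta\beta s^2|\eta|^2$, inequality (2.5) becomes
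$$
H_t(p)\ge\theta A(p_+)+\beta A(p_-)-\frac{C_0\beta|\eta|^2}{(1-t)\langle p,\eta\rangle^2}\,\eta\otimes\eta .
$$
For general $p_\pm$, apply this to $\tau p_\pm$ with $t=\rho/\tau$, and divide by $\tau$.

(b) By continuity we may assume $p_\pm\in I(x)$. Let $n_k(q)\ge1$ be the $k$-th eigenvalue of $N(q)$. Fix $k$ and take $1-t=1/(3n_k(p))$. By (2.4), the $k$-th eigenvalue of $N_t(p)$ is at least $n_k(p)/C_0$. Also by (2.4), $N_t(p_+)\le N(p_+)$ and $N_t(p_-)\le3C_0n_k(p)\,\mathrm{Id}$.

The linear maps $\xi\mapsto\xi+\zeta_\pm$ have norm at most $17$. So (2.5) and the min-max principle yield
$$
\frac{n_k(p)}{C_0}\le17^2n_k(p_+)+3\cdot17^2C_0\beta\,n_k(p)\le17^2n_k(p_+)+\frac{n_k(p)}{2C_0}.
$$
Hence $n_k(p)\le2\cdot17^2C_0\,n_k(p_+)$. Multiply over $k$ and use Claim 2.2. ∎

### 2.3 The equation in the viscosity sense

Put $L=\Lambda/\lambda$. We call $(p,X)$ a *subjet* of a function at $x$ if it belongs to the closed second order subjet $\bar J^{2,-}$ of [CIL], computed in normal coordinates at $x$. The densities enter the proof only through the next claim.

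**Claim 2.4.** *If $(p,X)$ is a subjet of $u$ at $x$, with $p\in I(x)$ and $W=X+A(p)>0$, then $J(p)\det W\le L$. The same holds for $v$.*

*Proof.* The conditions on $(x,p,X)$ are open and the conclusion is closed. So we may assume that $(p,X)$ is the jet of a smooth function $\varphi$ touching $u$ strictly from below at $x$. The map $T_\varphi(z)=\exp_z\nabla\varphi(z)$ is a diffeomorphism near $x$, with Jacobian $J(p)\det W$ at $x$. Choose a small ball $B$ around $x$ such that, for each $z\in B$, the function $\varphi+c(\cdot,T_\varphi z)$ is smooth and convex on $B$. Its minimum is then at $z$.

For small $t>0$, the open set $O=B\cap\{u<\varphi+t\}$ is compactly contained in $B$. If $z\in O$, then $u+c(\cdot,T_\varphi z)$ is smaller at $z$ than on $\partial O$, so it has a local minimum at some $z'\in O$. By (S2), $G(z',T_\varphi z)=0$. Thus $T_\varphi(O)\subset S^{-1}(O)$ up to a null set, and $\lambda\operatorname{vol}T_\varphi(O)\le\Lambda\operatorname{vol}O$. Let $t\to0$. ∎

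### 2.4 Decay of the oscillation on sections

From now on we normalize $\operatorname{diam}M=1$. Let $\omega(h)$ be the larger of the two numbers
$$
\max_{G(x,y),\,G(x,y')\le h}\big(c(x,y)-c(x,y')\big),\qquad \max_{G(x,y),\,G(x',y)\le h}\big(c(x,y)-c(x',y)\big).
$$
If $p_\pm$ lie in a section of height $h$, so does their midpoint, by (S3). The parallelogram law then gives
$$
|p_+-p_-|^2\le8\,\omega(h). \tag{2.6}
$$
Fix the following constants, which depend only on $\Theta$:
$$R=e^{5/\beta_0},\qquad m=\lceil768\,C_0R\rceil,\qquad K=R^m.$$

**Claim 2.5.** *There is $c_*=c_*(n,\Theta)\in(0,1/(6K)]$ such that, with $\varepsilon=c_*/L$,*
$$
\omega(h)\le\max\{(1-\varepsilon)\,\omega(Kh),\ Kh/\varepsilon\}\qquad\text{for all }h>0.
$$

*Proof.* Suppose the inequality fails, and put $D=\omega(Kh)$. Then $Kh<\varepsilon D$. After exchanging $u$ and $v$ if necessary, there are points $x_0,y_0,y_-$ with
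$$G(x_0,y_0)\le h,\qquad G(x_0,y_-)\le h,\qquad c(x_0,y_0)-c(x_0,y_-)>(1-\varepsilon)D.$$
The point $y_-$ stays fixed throughout the proof. Define
$$\sigma(y)=\frac{(1+\varepsilon)D+v(y)-v(y_-)}{3\varepsilon D}.$$
The identity
$$
v(y_-)-v(y)=c(x,y)-c(x,y_-)+G(x,y_-)-G(x,y) \tag{2.7}
$$
shows that $\sigma(y_0)\le1$. It also shows that $\sigma(y)\ge0$ whenever $G(x,y)\le Kh$ and $G(x,y_-)\le Kh$ for some $x$.

#### Choice of the scale

For $0\le j\le m$, consider the nested compact sets
$$\Omega_j=\{(x,y):\ G(x,y)\le R^jh,\ \ G(x,y_-)\le R^jh,\ \ \sigma(y)\le R^j\}.$$
They contain $(x_0,y_0)$. Let $u_j$ be the minimum of $u(x)$ on $\Omega_j$. On $\Omega_m$, the function $u(x)=G(x,y_-)-c(x,y_-)-v(y_-)$ oscillates by at most $D+Kh\le2D$. So there is $j<m$ with $u_j-u_{j+1}\le2D/m$.

Fix this $j$, and set
$$r=R^j,\qquad\ell=rh,\qquad\delta=\frac{m\ell}D,\qquad\tilde u=u+\delta(u-u_{j+1}),\qquad\tilde G=\tilde u+v+c.$$
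Note that $\delta\le m\varepsilon\le1/2$. Let $(\bar x,\bar y)$ minimize, over $\Omega_{j+1}$, the function
$$
F(x,y)=\tilde G(x,y)+\beta_0\ell\log\Big(1+\frac{\tilde G(x,y_-)}\ell\Big)+\ell\log\Big(1+\frac{\sigma(y)}r\Big).
$$
On $\Omega_{j+1}$ we have $\tilde u\ge u$, so the three terms are nonnegative. At a point of $\Omega_j$ where $u=u_j$, both values of $\tilde G$ are at most $3\ell$, and hence $F\le5\ell$. Thus each term is at most $5\ell$ at $(\bar x,\bar y)$, which gives
$$G(\bar x,\bar y)\le5\ell,\qquad G(\bar x,y_-)\le\tilde G(\bar x,y_-)\le(R-1)\ell,\qquad\sigma(\bar y)<e^5r.$$
The three inequalities defining $\Omega_{j+1}$ are therefore strict, and $(\bar x,\bar y)$ is a local minimum of $F$ in $M\times M$.

Let $p_+$ and $p_-$ be minimizing velocities from $\bar x$ to $\bar y$ and to $y_-$, and put $\eta=p_+-p_-$. By (2.6), (2.7) and $\sigma(\bar y)\le K$,
$$|\eta|^2\le8D,\qquad\tfrac12(|p_+|^2-|p_-|^2)\ge(1-3K\varepsilon)D\ge D/2.$$
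It follows that
$$
\langle\theta p_++(1-\theta)p_-,\eta\rangle\ge D/2\qquad\text{for }1/2\le\theta\le1. \tag{2.8}
$$

#### The inequality at $\bar x$

Put $\rho=1/(1+\delta)$ and $\tau=(1+\rho)/2$, so that $\rho\ge2/3$ and $\tau-\rho\ge\delta/3$. Let $c_-$ be the upper support (2.3) of $c(\cdot,y_-)$ at $\bar x$, with $p=p_-$ and $t=\tau$. Define
$$
U=\tilde u+\beta_0\ell\log\Big(1+\frac{\tilde u+c_-+v(y_-)}\ell\Big),\qquad U^*=v+\ell\log\Big(1+\frac\sigma r\Big).
$$
Then $U(x)+U^*(y)+c(x,y)$ has a local minimum at $(\bar x,\bar y)$. Near $\bar x$, $U$ is a smooth function of $x$ and $u(x)$, with positive derivative in $u$. So subjets of $U$ and of $u$ correspond by the chain rule. The same is true of $U^*$ and $v$.

Set
$$b=\frac{\beta_0}{1+\tilde G(\bar x,y_-)/\ell}\in[\beta_0/R,\beta_0],\qquad\theta=\frac1{1+b},\qquad\beta=b\theta,\qquad p=\theta p_++\beta p_-.$$
If $(p_+,X)$ is a subjet of $U$ at $\bar x$, the chain rule shows that $(\rho p,\rho\tilde X)$ is a subjet of $u$, where
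$$
\tilde X=\theta X-\beta H_\tau(p_-)+\frac{b^2\theta^3}{\beta_0\ell}\,\eta\otimes\eta .
$$
The last coefficient is at least $b\theta/(4R\ell)$. By (2.8), the coefficient of $\eta\otimes\eta$ in Claim 2.3(a) is at most
$$\frac{96C_0b\theta}{\delta D}=\frac{96C_0b\theta}{m\ell}\le\frac{b\theta}{8R\ell}.$$
This is where the choice of $m$ is used. Hence the matrix $W=\rho\tilde X+A(\rho p)=\rho(\tilde X+H_\rho(p))$ satisfies
$$
W\ge\rho\theta\,\big(X+H_\tau(p_+)+k\,\eta\otimes\eta\big),\qquad k=\frac{\beta_0}{8R^2\ell}. \tag{2.9}
$$

#### The velocity $p_+$ is not conjugate

For $\tau<t<1$, the support (2.3) shows that $(p_+,-H_t(p_+))$ is a subjet of $U$ at $\bar x$. By (2.9) and (2.2), the corresponding matrix $W$ satisfies
$$W\ge\rho\theta\,\big(H_\tau(p_+)-H_t(p_+)\big)>0.$$
Since $\rho p\in I(\bar x)$, Claim 2.4 bounds $\det(H_\tau(p_+)-H_t(p_+))$ independently of $t$. These positive matrices increase with $t$, so they stay bounded as $t\to1$. Then $N(tp_+)$ stays bounded, and Claim 2.2 gives $J(p_+)>0$.

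#### The contradiction

Let $q\in\bar I(\bar y)$ be the initial velocity of the reversed geodesic, and put $Y=d_{p_+}\exp_{\bar x}$. Since $Y$ is invertible, the energy of the nearby geodesics is a smooth function $\hat c$ touching $c$ from above at $(\bar x,\bar y)$. Its gradient there is $(-p_+,-q)$. Its Hessian has off-diagonal block $-Y^{-1}$, and diagonal blocks $\lim_{t\to1}H_t(p_+)$ and $\lim_{t\to1}H_t(q)$.

The function $U+U^*+\hat c$ has a local minimum at $(\bar x,\bar y)$. By the theorem on sums [CIL, Theorem 3.2], for every $\kappa>0$ there are subjets $(p_+,X)$ of $U$ and $(q,X')$ of $U^*$ with
$$\operatorname{diag}(X,X')+D^2\hat c\ge-\kappa\,\mathrm{Id}.$$

As a function of $v$, $U^*$ has first derivative $1+\delta'$ and second derivative $-k'$ at $v(\bar y)$, where
$$
\delta'=\frac{\ell}{3\varepsilon D(r+\sigma(\bar y))}\in(0,1],\qquad k'=\frac{\ell}{(3\varepsilon D)^2(r+\sigma(\bar y))^2}\ge\frac\ell{(6K\varepsilon D)^2}.
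$$
Put $\rho'=1/(1+\delta')\ge1/2$. By (2.2), for $\kappa$ small enough we have
$$
\begin{pmatrix}X+H_\tau(p_+)&-Y^{-1}\\-Y^{-T}&X'+H_{\rho'}(q)\end{pmatrix}>0. \tag{2.10}
$$
By the chain rule, $v$ has a subjet $(\rho'q,X'')$ at $\bar y$ with
$$W':=X''+A(\rho'q)=\rho'Q,\qquad Q:=X'+H_{\rho'}(q)+k'\rho'^2\,q\otimes q.$$
Inequality (2.10) implies that
$$Q>0,\qquad Q\ge\tfrac14k'\,q\otimes q,\qquad X+H_\tau(p_+)\ge Y^{-1}Q^{-1}Y^{-T}.$$
Using also the Gauss lemma $\langle q,Y\eta\rangle=-\langle p_+,\eta\rangle$ and (2.8), we obtain
$$
\det\big(X+H_\tau(p_+)+k\,\eta\otimes\eta\big)\ge\frac{1+k\,Q[Y\eta]}{J(p_+)^2\det Q}\ge\frac{kk'D^2}{16\,J(p_+)^2\det Q}.
$$
Claim 2.3(b) applies by (2.8), and gives $J(\rho p)\ge J(p)\ge c_1J(p_+)$. Moreover $J(\rho'q)\ge J(q)=J(p_+)$. Applying Claim 2.4 to both $u$ and $v$, and using (2.9), we conclude that
$$
L^2\ge J(\rho p)\det W\cdot J(\rho'q)\det W'\ge\frac{c_1(\rho\theta\rho')^n}{16}\,kk'D^2\ge\frac{c_2}{\varepsilon^2},
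$$
where $c_2=c_2(n,\Theta)>0$. This is impossible if $c_*^2<c_2$. ∎

### 2.5 Conclusion

Define $\gamma$ by $K^{-\gamma}=1-\varepsilon$, so that $\varepsilon\le\gamma\log K\le2\varepsilon$. The bound
$$\omega(h)\le(Kh/\varepsilon)^\gamma$$
is trivial for $h\ge\varepsilon/K$. Claim 2.5 propagates it from $Kh$ to $h$, so it holds for all $h>0$.

Suppose $G(x,y)=G(x',y')=0$. The functions $u$ and $c(\cdot,y')$ are $1$-Lipschitz, so $G(x,y')\le2d(x,x')$. Since $\exp_x$ is $1$-Lipschitz on the convex set $\bar I(x)$, (2.6) gives
$$d(y,y')^2\le8\,(2K/\varepsilon)^\gamma\,d(x,x')^\gamma\le16\,d(x,x')^\gamma.$$
The last step uses $2K\le1/\varepsilon$ and $\log K\ge10$, which give $\gamma\log(2K/\varepsilon)\le\frac25\varepsilon\log(1/\varepsilon)<\log2$.

The same estimate holds with the two variables exchanged. The set $\{G=0\}$ projects onto both factors, so it is the graph of a homeomorphism. This proves Theorem 1.3 with $a=c_*/(2\log K)$. ∎

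*Proof of Corollary 1.5.* Embed the spaces isometrically in one compact metric space, so that $M_j\to X$ in the Hausdorff distance and the normalized volumes $\mathfrak m_j$ converge weakly to $\mathfrak m$. Transferring the two densities through optimal couplings of $\mathfrak m$ and $\mathfrak m_j$ gives densities on $M_j$ with the same bounds. The corresponding measures converge weakly to the given ones. By Theorem 1.3, a subsequence of the graphs of the optimal maps converges to the graph of a homeomorphism with the stated estimates. A further subsequence of the optimal plans converges to a plan supported on this graph, which is optimal by [V, Theorem 5.20]. ∎

## 3 Proof of Theorems 1.4 and 1.1

Here $B_r$ denotes the ball of radius $r$ about the origin of $T_xM$, and constants depend only on $n$ and $\nu$. Apart from standard comparison results, we use only (MTW), (S1) and Claim 2.1. Note that $E(tp)\le tE(p)$ for $0\le t\le1$, by (2.2).

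### 3.1 Two consequences of (MTW)

**Claim 3.1.** *Define $\gamma_0>0$ by $2^{-\gamma_0}=0.99$. If $\bar B_{r_0}\subset I(x)$ and $\|E\|\le\mathcal E$ on $\bar B_{r_0}$, then $\|E(p)\|\le2\mathcal E(|p|/r_0)^{1+\gamma_0}$ there.*

*Proof.* Let $\mu(r)=\sup_{0<|p|\le r}\|E(p)\|/|p|$. Then $\mu(r_0)\le\mathcal E/r_0$, so it suffices to prove $\mu(r)\le0.99\,\mu(2r)$ for $2r\le r_0$.

Take $0<|p|\le r$. A top eigenvector of $E(p)$ can be chosen orthogonal to $p$. In the plane spanned by this eigenvector and $p$, choose an orthonormal basis such that $p=p_3$, where $p_t=l(e_1+te_2)$ and $l=|p|/\sqrt{10}$. If $w_t$ is a unit normal to $p_t$ in this plane, then
$$E(p_t)[e_1]=\frac{t^2}{1+t^2}\,E(p_t)[w_t].$$
The left side is convex in $t$ by (MTW). Comparing $t=3$ with $t=1$ and $t=5$, and using $|p_5|<2r$, we get
$$
\frac9{\sqrt{10}}\,\frac{\|E(p)\|}{|p|}\le\frac12\Big(\frac1{\sqrt2}+\frac{25}{\sqrt{26}}\Big)\mu(2r).
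$$
The coefficient on the left exceeds $2.84$, and the one on the right is less than $2.81$. ∎

**Claim 3.2.** *If $3a_1,3a_2\in I(x)$ and $p=a_1+a_2\ne0$, then*
$$\|E(p)\|\le25\,\frac{(|a_1|+|a_2|)^2}{|p|^2}\,\max_i\|E(3a_i)\|.$$

*Proof.* The point $p$ lies on both segments $[3a_1,\frac32a_2]$ and $[\frac32a_1,3a_2]$. Their direction vectors differ by $\frac32p$. So one of them, say $\eta$, satisfies $|\langle p,\eta\rangle|\ge\frac34|p|^2$, while $|\eta|\le3(|a_1|+|a_2|)$. Apply the first inequality of Claim 2.1 to this segment, noting that $|\xi-sp|\le5|\xi|(|a_1|+|a_2|)/|p|$. ∎

### 3.2 Balanced points are almost Euclidean

**Claim 3.3.** *There are $\varepsilon_1>0$ and $r_1\in(0,1)$ with the following property. Let $\Omega=I(x)\cap B_1$, and suppose that*
$$\int_\Omega J\,dp\ge\nu,\qquad\Big|\int_\Omega p\,J\,dp\Big|\le\varepsilon_1.$$
*Then $B_{r_1}\subset I(x)$, and $J\ge7/8$ on $B_{r_1}$.*

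*Proof.* Since $J\le1$, a thin slab carries less than half of the mass. So $\int_\Omega|\langle p,e\rangle|J\ge c_3$ for all unit vectors $e$, with $c_3=c_3(n,\nu)>0$. Take $\varepsilon_1=c_3/2$. Then $\int_\Omega\langle p,e\rangle_+J\ge c_3/4$. With $j=c_3/(8|B_1|)$, it follows that
$$\sup\{\langle p,e\rangle:\ p\in\Omega,\ J(p)\ge j\}\ge j\qquad\text{for every unit vector }e.$$
Let $\mathcal G$ be the closure of $\{p/2:p\in\Omega,\ J(p)\ge j\}$. It is a compact star-shaped subset of $I(x)$, on which $J\ge j$. Its convex hull $\mathcal C$ satisfies $\bar B_{j/2}\subset\mathcal C\subset I(x)\cap B_1$. Put $\mathcal E=\max_{\mathcal G}\|E\|$.

We first bound $E$ near the origin in terms of $\mathcal E$. Let $0<|p|\le r_0:=3^{-n}j/2$. By Carathéodory's theorem, $p=\sum_it_ig_i$ with at most $n+1$ terms, where $g_i\in\mathcal G$, $t_i>0$, and $\sum_it_i\le3^{-n}$ is the gauge of $p$ with respect to $\mathcal C$. By subadditivity of the gauge, each partial sum $s_k=\sum_{i\le k}t_ig_i$ has gauge $\sum_{i\le k}t_i$. Hence
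$$|s_{k-1}|+|t_kg_k|\le\sum_{i\le k}t_i\le\frac2j\,|s_k|.$$
Claim 3.2 and induction on $k$ give $\|E(3^{n+1-k}s_k)\|\le(100/j^2)^{k-1}\mathcal E$. Thus $\|E\|\le C\mathcal E$ on $\bar B_{r_0}$, and Claim 3.1 improves this to
$$
\|E(p)\|\le C\mathcal E\,|p|^{1+\gamma_0}\qquad(|p|\le r_0). \tag{3.1}
$$

We next bound $\mathcal E$. By (2.1),
$$
E(p)-\frac{E(tp)}t=\int_t^1\big(Y^{-1}Y^{-T}-s^{-2}\mathrm{Id}\big)\,ds. \tag{3.2}
$$
For $p\in\mathcal G$, the singular values of $Y(s)/s$ are at most $1$ and their product is at least $j$. So $\|Y(s)^{-1}\|\le1/(js)$, and the right side of (3.2) is at most $j^{-2}t^{-1}\mathrm{Id}$. With (3.1), this gives
$$\mathcal E\le C\mathcal E\,t^{\gamma_0}+j^{-2}t^{-1}\qquad(0<t\le r_0).$$
Choosing $t$ small, we obtain $\mathcal E\le C$.

Finally, take the trace of (3.2) with $t=1/2$, for $|p|\le r_0$. For $s\ge1/2$, the arithmetic-geometric mean inequality gives $\operatorname{tr}(Y^{-1}Y^{-T})\ge ns^{-2}J(p/2)^{-2/n}$. Therefore
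$$J(p/2)^{-2/n}\le1+\|E(p)\|\le1+C|p|^{1+\gamma_0},$$
and the claim follows for $r_1$ small. ∎

### 3.3 The injectivity radius

Normalize $\operatorname{diam}M=1$. With $\kappa_n=\int_{B_1}(1-|p|^2)\,dp$, define
$$
\Psi_r(x)=\frac1{\kappa_nr^n}\int_M\Big(1-\frac{d(x,y)^2}{r^2}\Big)_+dy=\frac1{\kappa_nr^n}\int_{I(x)\cap B_r}\Big(1-\frac{|p|^2}{r^2}\Big)J\,dp .
$$
This takes values in $[0,1]$ and is nonincreasing in $r$. Since cut loci and distance spheres are null sets, it is differentiable in $x$, with
$$
\nabla\Psi_r(x)=\frac2{\kappa_nr^{n+2}}\int_{I(x)\cap B_r}p\,J\,dp,\qquad|\nabla\Psi_r|\le\frac{2|B_1|}{\kappa_nr}.
$$
Put $\Delta(r)=1-\min_M\Psi_r$ and $\varepsilon_2=\varepsilon_1r_1/|B_1|$.

Given $r\le1$, let $x$ minimize $\Psi_r+\varepsilon_2\Psi_{r_1r}$. Then $|\nabla\Psi_r(x)|\le2\varepsilon_1/(\kappa_nr)$. By the Bishop–Gromov inequality, the ball of radius $r$ about $x$ has volume at least $\nu r^n$. So Claim 3.3 applies at $x$ after rescaling distances by $1/r$, and gives $\Psi_{r_1r}(x)\ge7/8$. Comparing $x$ with a minimum point of $\Psi_{r_1r}$, we find
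$$1-\Delta(r)+\tfrac78\varepsilon_2\le(1+\varepsilon_2)\big(1-\Delta(r_1r)\big).$$
Equivalently,
$$\Delta(r_1r)-\tfrac18\le\frac{\Delta(r)-\frac18}{1+\varepsilon_2}.$$
Iterating from $r=1$, we reach a radius $r=r(n,\nu)$ at which $\Psi_r\ge3/4$ on all of $M$.

Now suppose $I(x)$ omits a vector of length $\iota$. By (S1), $I(x)$ lies in a half-space $\{\langle p,e\rangle\le\iota\}$ with $|e|=1$. Hence $\Psi_r(x)\le\frac12+C\iota/r$, which forces $\iota\ge r/(4C)$. This is the required bound on the injectivity radius.

### 3.4 The bound on Jacobi fields

The remaining step is the classical Riccati argument. Write $\iota=\iota(n,\nu)$. Consider a geodesic of speed at most $1$, with Jacobi operator $\mathcal R\ge0$, and fix a time $s$. The Jacobi matrix $Y$ with $Y=0$ and $Y'=\mathrm{Id}$ at time $s-\iota/2$ is invertible for $|t-s|<\iota/2$. On this interval the symmetric matrix $P=Y'Y^{-1}$ satisfies $P'=-P^2-\mathcal R$. So $\phi=P[\xi]$ satisfies $\phi'\le-\phi^2$ for each constant unit vector $\xi$. Since $\phi$ does not blow up in the interval, $\|P\|\le4/\iota$ for $|t-s|\le\iota/4$.

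For any Jacobi field $w$, the field $z=w'-Pw$ satisfies
$$w'=Pw+z,\qquad z'=-Pz.$$
By Gronwall's lemma, $|(w,w')|$ changes by at most a factor $C(\iota)$ for $|t-s|\le\iota/4$. Covering $[0,1]$ by such intervals gives $\Theta(M)\le\Theta(n,\nu)$. This proves Theorem 1.4, and Theorem 1.1 follows from Theorem 1.3. ∎
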